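\documentclass[10pt]{amsart}

\usepackage{fullpage, palatino}
\usepackage{amsthm, amsfonts, amsmath, amssymb, xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\shaded}[1]{\par\medskip\noindent\colorbox{black!8}{\parbox{\dimexpr\linewidth-2\fboxsep\relax}{#1}}\par\medskip}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Differential transcendence via the iterated kernel method}
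\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Five of the small step lattice path models in the quarter plane are called singular. The univariate series counting their walks by length are known not to be D-finite. We prove that none of them satisfies an algebraic differential equation, and moreover that the five series and all their derivatives are algebraically independent. The proof covers weighted models as well. For every weighted singular model we also find all complex values of the two endpoint variables at which the generating function is D-algebraic in the length variable. There are at most four such points.
\end{abstract}

\maketitle

\section{Introduction}
Walks in the quarter plane are a standard testing ground for the question of which differential equations a combinatorial generating function can satisfy. A series in $t$ is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\CC(t)$. It is \emph{D-algebraic} if it satisfies a non-trivial polynomial differential equation over $\CC(t)$, and \emph{D-transcendental} otherwise. A family of series is \emph{differentially independent} if its members and all their derivatives are algebraically independent over $\CC(t)$.

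Among the 79 models listed by Bousquet-M\'elou and Mishna~\cite{BoMi10}, five have all their steps in a half plane. These are the \emph{singular} models. Mishna and Rechnitzer~\cite{MiRe09} proved for two of them, and Melczer and Mishna~\cite{MeMi14} for all five, that the series counting walks by length is not D-finite. Both papers solve the model by the iterated kernel method and then exhibit infinitely many poles. Such an argument cannot exclude non-linear equations, since a D-algebraic function can have infinitely many poles, as $\tan t$ does, or a natural boundary, as modular forms do.

Later progress concerns the trivariate series, in which $x$ and $y$ mark the endpoint. Dreyfus, Hardouin, Roques and Singer~\cite{DHRS20} proved by difference Galois theory that it is D-transcendental in $x$ and in $y$, for weighted singular models and small transcendental values of $t$. Bostan, Di Vizio and Raschel~\cite{BoDiRa25} extended this to every $t\in(0,1/2]$ for the five unweighted models, and Bonnet~\cite{Bonn26} studied models with interacting boundaries. Closest to our subject, Dreyfus and Hardouin~\cite{DrHa21} proved D-transcendence in $t$ when $x$ and $y$ are indeterminates. These results do not decide what happens at $x=y=1$, and it is pointed out in~\cite{BoDiRa25} that the counting series is beyond the reach of the techniques used there. The obstacle is real: we shall see that for one of the five models the series becomes D-algebraic at $x=y=-1$.

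Here we prove that the five counting series are differentially independent, and we classify all specializations of all weighted singular models. We start from the iterated kernel expression of~\cite{MiRe09,MeMi14}, but we study it near $t=1/2$, a value whose special role is emphasized in~\cite{BoDiRa25}. There the series has two natural approximations, which differ by an explicit, exponentially small \emph{jump}. If the series were D-algebraic, then each term of the jump would solve one fixed linear differential equation, and there are too many terms for that.

Two ingredients come from the theory of divergent series. The linearization is an elementary form of \'Ecalle's principle that the alien derivatives of a solution of a differential equation solve the linearized equation~\cite{Ecal81}. Our proof of it imitates the use of Stokes automorphisms and the exponential torus in Ramis's work; see~\cite{MiSa16} for both theories. The jump is an instance of the Stokes phenomenon for Lambert series, studied for example by Dorigoni and Kleinschmidt~\cite{DoKl21}. We prove what we need of both ingredients directly.

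\subsection{The weighted singular models}
A \emph{model} is a triple $\mS=(a,b,c)$ of non-negative real numbers, not all zero. Its walks start at the origin, stay in $\mathbb{N}^2$, and use the steps ${\sf NW}=(-1,1)$ and ${\sf SE}=(1,-1)$ with weight $1$, and the steps ${\sf N}=(0,1)$, ${\sf E}=(1,0)$, ${\sf NE}=(1,1)$ with weights $a$, $b$, $c$. The five unweighted models are
\shaded{\[
\mA=(0,0,1),\qquad \mB=(1,1,0),\qquad \mC=(1,1,1),\qquad \mD=(1,0,0),\qquad \mE=(1,0,1).
\]}
The \emph{mirror image} of $\mS$ is $\mS^*=(b,a,c)$. Following~\cite{MeMi14}, we write $S_{x,y}(t)$ for the generating function in which a walk of length $n$ ending at $(j,k)$ contributes $x^jy^kt^n$ times the product of the weights of its steps. The \emph{counting series} is $S(t)=S_{1,1}(t)$, and for the five models above it is written $A(t),\dots,E(t)$. We answer two questions:
\begin{enumerate}
\item Are there algebraic differential relations among the counting series?
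\item For which $(x,y)\in\CC^2$ is $S_{x,y}(t)$ D-algebraic?
\end{enumerate}

\subsection{Summary: The answers}\mbox{}
\shaded{\begin{theorem}\label{thm:indep}
The series $S_{1,0}(t)$, where $\mS$ ranges over all models, are differentially independent. So are the counting series of any family of distinct models, no two of which are mirror images. In particular $A(t)$, $B(t)$, $C(t)$, $D(t)$ and $E(t)$ are differentially independent, and each is D-transcendental.
\end{theorem}}
\shaded{\begin{theorem}\label{thm:class}
Let $\mS=(a,b,c)$ be a model and $(x,y)\in\CC^2$. The series $S_{x,y}(t)$ is D-algebraic if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $(x,y)=(0,0)$;
\item[(ii)] $c=0$, $ab\neq0$ and $(x,y)=(-1/a,-1/b)$;
\item[(iii)] $c=0$, $a=b$ and $(x,y)$ is $(-1/a,0)$ or $(0,-1/a)$.
\end{enumerate}
\end{theorem}}
Arbitrary positive weights on ${\sf NW}$ and ${\sf SE}$ can be brought to $1$ by multiplying $x$ and $t$ by positive constants. Hence Theorem~\ref{thm:class} shows that the counting series is D-transcendental for those weights too.

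Section~\ref{sec:expr} puts the iterated kernel expression in a form suited to $t=1/2$. Section~\ref{sec:indep} proves Theorem~\ref{thm:indep}, and Section~\ref{sec:class} proves Theorem~\ref{thm:class}.

\section{An expression for the generating function near $t=1/2$}\label{sec:expr}

\subsection{The kernel and its iterates}
This subsection is the method of~\cite{MiRe09,MeMi14} with weights added. Put $F(x)=tx^2S_{x,0}(t)$ and $F^*(y)=ty^2S_{0,y}(t)$. Thus $F^*$ is the series $F$ of the mirror model; in general a star marks an object attached to $\mS^*$. Removing the last step of a walk gives
\begin{equation}\label{eq:fund}
K(x,y)S_{x,y}(t)=xy-F(x)-F^*(y),\qquad K(x,y)=xy-t\,(x^2+y^2+axy^2+bx^2y+cx^2y^2).
\end{equation}
We use the variables $s$, $q$, $\e$, $\sigma$ and $p$, related to $t$ by
\[
s=\frac1t=q+\frac1q=2\cosh\e,\qquad q=e^{-\e},\qquad \sigma=\frac{\pi i}{2\e},\qquad p=e^{2\pi i\sigma}.
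\]
The equation $K(1/u,1/v)=0$ is that of the conic
\begin{equation}\label{eq:conic}
u^2+v^2-suv+au+bv+c=0 .
\end{equation}
Two polynomials in $s$ will recur. They are
\[
\rho=a^2+b^2+abs+c(s^2-4)\neq0,\qquad \Delta_z=(sz-b)^2-4(z^2+az+c)\quad(z\in\CC).
\]
The second is the discriminant of~\eqref{eq:conic} in $v$ at $u=z$. Expanding shows that
\begin{equation}\label{eq:disc}
(s^2-4)\Delta_z=\bigl(2a+bs-(s^2-4)z\bigr)^2-4\rho .
\end{equation}

Fix $x\in\CC\setminus\{0\}$. Let $w_0=1/x$, let $w_1$ be the root $v$ of~\eqref{eq:conic} at $u=w_0$ which has a pole at $t=0$, and put
\begin{equation}\label{eq:rec}
w_{n+1}=sw_n-w_{n-1}-\begin{cases}a&n\text{ odd},\\ b&n\text{ even}.\end{cases}
\end{equation}
Then $w_n\sim t^{-n}/x$ as $t\to0$. By the formula for the sum of the roots of a quadratic, the points $(w_{2k},w_{2k+1})$ and $(w_{2k+2},w_{2k+1})$ lie on the conic. Substitute their reciprocals into~\eqref{eq:fund}, subtract, and sum over $k\geq0$. The result is the power series identity
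\begin{equation}\label{eq:sum}
F(x)=\sum_{n\geq0}\frac{(-1)^n}{w_nw_{n+1}} .
\end{equation}
Put $m_n=(2a+bs)/(s^2-4)$ for even $n$ and $m_n=(2b+as)/(s^2-4)$ for odd $n$. The solution of~\eqref{eq:rec} is
\begin{equation}\label{eq:closed}
w_n=m_n+\alpha q^{-n}+\beta q^n,\qquad\text{where}\quad \alpha+\beta=\frac1x-m_0,\quad \alpha\beta=\frac{\rho}{(s^2-4)^2}.
\end{equation}
The last equation says that $(w_0,w_1)$ is on the conic. Indeed, the left side of~\eqref{eq:conic} equals $\rho/(s^2-4)$ at the centre $(m_0,m_1)$, and its quadratic part equals $-(s^2-4)\alpha\beta$ at $(\alpha+\beta,\alpha/q+\beta q)$.

\subsection{From $t=0$ to $t=1/2$}\label{sec:cont}
Near $q=0$ we have $q^nw_n\to\alpha$ uniformly, and $\alpha=1/x$ at $q=0$. Hence~\eqref{eq:sum} is an identity of analytic functions there. For small $\eta>0$ the simply connected domain
\[
W=\{\e:\ \Re\e>0,\ \text{and either } |\e|<\eta \text{ or } 0<\Im\e<\eta\}
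\]
contains no zero of $(s^2-4)\rho\Delta_{1/x}$, since these zeros are finite in number modulo $2\pi i$. So $w_1$, $\alpha$ and $\beta$ continue holomorphically to $W$ from the part where $\Re\e$ is large, and $\alpha$ has no zero in $W$. Since $q^nw_n\to\alpha$ locally uniformly, the sum~\eqref{eq:sum} continues $F(x)$ meromorphically to $W$. In particular $F(x)$ becomes a meromorphic function of $\sigma$ on the half plane
\[\Pi_R=\{\Im\sigma>R\}\]
for large $R$.

Let $\mO$ be the field of germs of meromorphic functions at $\e=0$, that is, at $\sigma=\infty$. It contains $t$ and $dt/d\sigma\neq0$. Therefore \emph{a non-trivial algebraic differential relation over $\CC(t)$ among series of the form $F(x)$, or sums of them, gives a non-trivial relation over $\mO$, with respect to $d/d\sigma$, among their continuations.}

\subsection{The phase}
We parametrize the conic in a way that remains valid at $\e=0$. If $a+b>0$, take the branch of $\sqrt\rho$ equal to $a+b$ at $\e=0$ and put
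\[
u(\nu)=\frac{2a+bs-2\sqrt\rho\,\cosh\nu\e}{s^2-4},\qquad v(\nu)=\frac{2b+as-2\sqrt\rho\,\cosh\nu\e}{s^2-4},\qquad d=2.
\]
If $a=b=0$, take $\gamma$ with $\gamma^2=-c$ and put
\[
u(\nu)=v(\nu)=\gamma\,\frac{\sinh\nu\e}{\sinh\e},\qquad d=1 .
\]
In both cases $u$ and $v$ are holomorphic for $\nu\in\CC$ and $\e$ near $0$.

For each constant $z$, the equation $u(\nu)=z$ has a solution $\nu=\nu(\e)$ holomorphic at $0$. This is clear if $d=1$. If $d=2$, then by~\eqref{eq:disc} the equation for such a germ is equivalent to
\begin{equation}\label{eq:sinh}
\rho\,\sinh^2\nu\e=\Delta_z\sinh^2\e ,
\end{equation}
and $\Delta_z$ has a holomorphic square root at $\e=0$ because it is even in $\e$. In this case the solution is unique up to sign. Let $\nu_1$ and $\nu_2$ be holomorphic germs with $u(\nu_1)=0$ and $v(\nu_2)=0$. They vanish if $d=1$. If $d=2$, then~\eqref{eq:sinh} and its mirror image give
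\begin{equation}\label{eq:nu}
\nu_1(0)^2=\frac{b^2-4c}{(a+b)^2},\qquad \nu_2(0)^2=\frac{a^2-4c}{(a+b)^2}.
\end{equation}
Each of $\nu_1(0)$ and $\nu_2(0)$ is real or purely imaginary, and it follows that
\begin{equation}\label{eq:bound}
|\Re\nu_1(0)|+|\Re\nu_2(0)|\leq1,\qquad\text{with strict inequality if }c>0 .
\end{equation}

Now let $\mu$ be a holomorphic germ with $u(\mu)=1/x$. The coefficients of $q^{-n}$ and $q^n$ in $u(\mu+n)$ have the sum and product given in~\eqref{eq:closed}. They are exchanged by changing the sign of $\mu$, together with that of $\gamma$ if $d=1$. We can therefore choose the sign so that, on $\Pi_R$,
\[
w_{2k}=u(\mu+2k),\qquad w_{2k+1}=v(\mu+2k+1).
\]
We call $\mu$ the \emph{phase} of the pair $(\mS,x)$. Grouping the terms of~\eqref{eq:sum} in twos gives
\shaded{\begin{equation}\label{eq:hsum}
F(x)=\sum_{k\geq0}h(\mu+1+2k),\qquad h(\nu)=\frac1{v(\nu)}\left(\frac1{u(\nu-1)}-\frac1{u(\nu+1)}\right).
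\end{equation}}
The function $h$ depends only on the model, and $x$ enters only through the phase.

\subsection{Partial fractions}
The function $h$ is odd. It is a rational function of $e^{2\nu\e/d}$ which vanishes at $0$ and $\infty$. Modulo its period $2d\sigma$, its poles belong to the set of germs
\[\Xi=\{\pm\nu_2,\ 1\pm\nu_1,\ -1\pm\nu_1\}.\]
For small $\e\neq0$, distinct elements of $\Xi$ take values that are distinct modulo the period. For a function $g$ of $\nu$ holomorphic at these values, define
\begin{equation}\label{eq:bracket}
\br{g}=\sum_{\xi\in\Xi}\Res_{\nu=\xi}h(\nu)g(\nu)=\sum_{\xi\in\Xi}\sum_{k}h_{\xi,k}\,g^{(k)}(\xi).
\end{equation}
The last sum is finite. The functions $\sqrt\rho$ and $e^{\xi\e}$ lie in $\mO$ and are algebraic over $\CC(q)$. Hence the coefficients $h_{\xi,k}$ lie in $\mO$ and are algebraic over $\CC(\e,q)$. Since $h$ is odd and $\Xi=-\Xi$, we have $\br g=0$ for odd $g$.

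\begin{lemma}\label{lem:pf}
Let $\kappa(z)=(2\e/d)/(e^{2z\e/d}-1)$. Then $h(z)=\br{\kappa(z-\nu)}$, and $\br1=0$.
\end{lemma}
\begin{proof}
Both $h(z)$ and $\br{\kappa(z-\nu)}$ are rational in $e^{2z\e/d}$. They have the same principal parts, because $\kappa(z)-1/z$ is holomorphic at $0$. Their difference tends to $0$ as $e^{2z\e/d}\to\infty$ and to $(2\e/d)\br1$ as $e^{2z\e/d}\to0$. It is therefore constant, and both claims follow.
\end{proof}

\section{The counting series are differentially independent}\label{sec:indep}
The proof of Theorem~\ref{thm:indep} has five steps.
\begin{description}
\item[Step 1] Define the jump of a function, and show that a differential relation forces linear equations on the terms of the jumps.
\item[Step 2] Compute the jump of $F(x)$.
\item[Step 3] Show that a factor of the jump which depends only on the model is not zero.
\item[Step 4] Separate the contributions of different phases.
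\item[Step 5] Produce infinitely many independent solutions of one linear differential equation.
\end{description}

\subsection{Step 1: A differential relation constrains the jumps}
In this step derivatives are taken in $\sigma$, and $R$ denotes a large number which may be increased freely. Let $\mH_+$ and $\mH_-$ be the rings of functions that are holomorphic, and bounded by a power of $|\sigma|$, on
\[
\Pi_R\cup\{\Re\sigma>R\}\qquad\text{and}\qquad\Pi_R\cup\{\Re\sigma<-R\}
\]
respectively, for some $R$. They are integral domains containing $\mO$, and they are closed under differentiation by Cauchy's estimates.

Let $\mM$ be the set of series $g=\sum_{N\geq1}g_Np^N$ of the form $\sigma^kG(1/\sigma,p)$, with $k\in\ZZ$ and $G$ holomorphic near $(0,0)$. The coefficients $g_N$ lie in $\mO$. With $p=e^{2\pi i\sigma}$, such a series defines a function on $\Pi_R$, and its tail after the term in $p^N$ is $O(|\sigma|^k|p|^{N+1})$ there. The sum $\mO+\mM$ is a differential ring.

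We say that a function $f$ on $\Pi_R$ \emph{has jump} $J\in\mM$ if there are $\varphi_+\in\mH_+$ and $\varphi_-\in\mH_-$ with
\[
f-\varphi_+\in\mM\qquad\text{and}\qquad\varphi_--\varphi_+=J .
\]

\begin{lemma}\label{lem:unique}
If $\varphi\in\mH_\pm$ and $\varphi=O(|\sigma|^k|p|)$ on $\Pi_R$ for some $k$, then $\varphi=0$.
\end{lemma}
\begin{proof}
By symmetry take $\varphi\in\mH_+$. For large $k$ and $R$, the function $G=\sigma^{-k}\varphi$ is holomorphic and bounded on $\Re\sigma\geq R$. A non-zero function with these properties satisfies
\[\int_{-\infty}^{\infty}\frac{\log|G(R+iy)|}{1+y^2}\,dy>-\infty;\]
see~\cite[Chapter III]{Koos88}. Here $\log|G(R+iy)|\leq-2\pi y+O(1)$ as $y\to+\infty$, so the integral is $-\infty$.
\end{proof}

\begin{prop}\label{prop:crit}
For $1\leq j\leq m$, let $f_j$ have jump $J_j=\sum_NJ_{j,N}\,p^N$. Suppose that $f_1,\dots,f_m$ satisfy a non-trivial algebraic differential relation over $\mO$. Then there are linear differential operators $L_1,\dots,L_m$ with coefficients in $\mH_+$, not all zero, such that
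\[\sum_{j=1}^mL_j\bigl(J_{j,N}\,p^N\bigr)=0\qquad\text{for every }N\geq1 .\]
\end{prop}
\begin{proof}
We write $f$, $\varphi_\pm$ and $J$ for the $m$-tuples. Let $P$ be any differential polynomial over $\mO$ in $X=(X_1,\dots,X_m)$, and let $g\in\mM^m$. The polynomial $P(X+g)$ has finitely many coefficients, all in $\mO+\mM$. Expanding them gives
\[P(X+g)=\sum_{N\geq0}P_{g,N}(X)\,p^N,\]
where each $P_{g,N}$ is a differential polynomial over $\mO$, and $P_{g,0}=P$. For either sign,
\begin{equation}\label{eq:sep}
P(\varphi_\pm+g)=0\text{ on }\Pi_R\quad\Longleftrightarrow\quad P_{g,N}(\varphi_\pm)=0\text{ for all }N\geq0 .
\end{equation}
The implication from right to left holds because the expansions converge. In the other direction, the first non-zero $P_{g,N}(\varphi_\pm)$ would be $O(|\sigma|^k|p|)$ for some $k$, contrary to Lemma~\ref{lem:unique}. Taking $g=-J$ and $N=0$ in~\eqref{eq:sep}, we find that for every $P$
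\begin{equation}\label{eq:transfer}
P(\varphi_+)=0\quad\Longrightarrow\quad P(\varphi_-)=0 .
\end{equation}

Taking $g=f-\varphi_+$ and $N=0$ in~\eqref{eq:sep}, we see that the relation satisfied by $f$ is also satisfied by $\varphi_+$. From now on let $P\neq0$ have least total degree subject to $P(\varphi_+)=0$, and put
\[
L_j=\sum_k\frac{\partial P}{\partial X_j^{(k)}}(\varphi_+)\,\frac{d^k}{d\sigma^k}.
\]
Some partial derivative of $P$ is a non-zero polynomial. By minimality it does not vanish at $\varphi_+$, so the $L_j$ are not all zero.

Consider the set $\mathcal Z=\{g\in\mM^m: P(\varphi_++g)=0\}$, which contains $0$. It has two stability properties.

First, if $g\in\mathcal Z$ then $g+J\in\mathcal Z$. Indeed, every $P_{g,N}$ vanishes at $\varphi_+$ by~\eqref{eq:sep}, and hence at $\varphi_-$ by~\eqref{eq:transfer}. Using~\eqref{eq:sep} again, $P(\varphi_++J+g)=P(\varphi_-+g)=0$.

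Second, for a root of unity $\zeta$ put $g^\zeta=\sum\zeta^Ng_Np^N$. The substitution $p\mapsto\zeta p$ commutes with products and with differentiation, so $P_{g^\zeta,N}=\zeta^NP_{g,N}$. By~\eqref{eq:sep}, if $g\in\mathcal Z$ then $g^\zeta\in\mathcal Z$.

Together these show that $\mathcal Z$ is stable under $g\mapsto(g^{1/\zeta}+J)^\zeta=g+J^\zeta$. For each $N\geq1$ it therefore contains $g=\sum_{\zeta^N=1}J^\zeta$, whose $j$th component is
\[N\left(J_{j,N}\,p^N+J_{j,2N}\,p^{2N}+\cdots\right).\]
Terms of $P(X+g)$ that are non-linear in $g$ start at $p^{2N}$. Hence $0=P_{g,N}(\varphi_+)\,p^N=N\sum_jL_j(J_{j,N}\,p^N)$.
\end{proof}

\subsection{Step 2: The jump of $F(x)$}
Let $\psi=\Gamma'/\Gamma$, and define
\begin{align*}
\Lambda(\lambda,\sigma)&=\frac{2\pi i}{\sigma}\sum_{n\geq0}\frac1{e^{2\pi i(\lambda+n)/\sigma}-1}&&(\Im\sigma>0),\\
\Theta(\lambda,\sigma)&=\sum_{k\geq1}\bigl(\pi\cot\pi(\lambda-k\sigma)-\pi i\bigr)&&(\Im\sigma>0),\\
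\Phi(\lambda,\sigma)&=\sum_{k\geq1}\bigl(\psi(\lambda+k\sigma)+\psi(1-\lambda+k\sigma)-2\log k\sigma\bigr)&&(|\arg\sigma|<\pi).
\end{align*}
Stirling's formula gives $\psi(\lambda+z)=\log z+(\lambda-\frac12)/z+O(z^{-2})$ as $z\to\infty$, uniformly for bounded $\lambda$ and $|\arg z|\leq\pi-\delta$. So the $k$th term of $\Phi$ is $O(|k\sigma|^{-2})$, and all three series define meromorphic functions. For $\Im\lambda<\Im\sigma$ we have
\begin{equation}\label{eq:Theta}
\Theta(\lambda,\sigma)=2\pi i\sum_{k,n\geq1}e^{-2\pi in\lambda}\,p^{kn}.
\end{equation}
The next lemma is essentially the logarithmic derivative of a known expression for the $q$-Pochhammer symbol as a product of gamma functions; see Arabi Ardehali and Rosengren~\cite{ArRo26}.

\begin{lemma}\label{lem:Lambda}
For $\Im\sigma>0$ there is a quantity $\Lambda_0(\sigma)$, independent of $\lambda$, such that
\begin{align}
\Lambda(\lambda,\sigma)&=\Lambda_0(\sigma)+\frac{\pi i\lambda}{\sigma}-\psi(\lambda)-\Phi(\lambda,\sigma)+\Theta(\lambda,\sigma),\label{eq:L1}\\
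\Phi(\lambda,\sigma)-\Phi(\lambda,-\sigma)&=\Theta(\lambda,\sigma)+\Theta(-\lambda,\sigma).\label{eq:L2}
\end{align}
\end{lemma}
\begin{proof}
Equation~\eqref{eq:L2} follows term by term from $\psi(1-z)-\psi(z)=\pi\cot\pi z$ and $\log\sigma-\log(-\sigma)=\pi i$.

For~\eqref{eq:L1}, differentiate twice in $\lambda$. Each piece becomes an absolutely convergent sum of terms $\pm2(\lambda+n+k\sigma)^{-3}$. The function $\Lambda$ gives the terms with $n\geq0$ and $k\in\ZZ$. The function $-\psi-\Phi$ gives those with $n\geq0$ and $k\geq0$, minus those with $n<0$ and $k<0$. The function $\Theta$ gives those with $n\in\ZZ$ and $k<0$. So the difference of the two sides is affine in $\lambda$.

Next replace $\lambda$ by $\lambda+1$. The left side decreases by $\frac\pi\sigma\cot\frac{\pi\lambda}\sigma-\frac{\pi i}\sigma$. Since $\psi(z+1)=\psi(z)+1/z$, the right side decreases by
\[-\frac{\pi i}\sigma+\frac1\lambda+\sum_{k\geq1}\left(\frac1{\lambda+k\sigma}+\frac1{\lambda-k\sigma}\right),\]
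which is the same. The difference is therefore constant.
\end{proof}

For an integer $n$ put
\[T(n)=\br{\cos\pi n\nu}=\br{e^{\pi in\nu}}\in\mO .\]
This depends only on the model.

\begin{prop}\label{prop:jump}
Let $x\neq0$, and let $\mu$ be the phase of $(\mS,x)$. Then $F(x)$ has jump
\[
J=2\pi i\sum_{k,n\geq1}\chi(n)\,p^{dkn},\qquad\text{where}\quad\chi(n)=(-1)^n\,T(n)\cos\pi n\mu .
\]
\end{prop}
\begin{proof}
Put $\lambda=(\mu+1-\nu)/2$. At each $\nu=\xi\in\Xi$ this is a germ holomorphic at $\e=0$. It is not a constant $-k$ with $k\in\mathbb N$, since otherwise one of $w_{2k},w_{2k+1},w_{2k+2}$ would vanish identically. Hence $\br{\psi(\lambda)}\in\mO$.

By~\eqref{eq:hsum} and Lemma~\ref{lem:pf}, $F(x)=\frac12\br{\Lambda(\lambda,d\sigma)}$. Define
\[
\varphi_\pm=\frac12\br{\frac{\pi i\lambda}{d\sigma}-\psi(\lambda)-\Phi(\lambda,\pm d\sigma)},
\]
where $d\sigma$ is the product of $d$ and $\sigma$. Since $\br1=0$, Lemma~\ref{lem:Lambda} and~\eqref{eq:Theta} give
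\[
F(x)-\varphi_+=\tfrac12\br{\Theta(\lambda,d\sigma)},\qquad \varphi_--\varphi_+=2\pi i\sum_{k,n\geq1}\br{\cos\pi n(\mu+1-\nu)}p^{dkn}.
\]
Both lie in $\mM$, because~\eqref{eq:Theta} is holomorphic in $(\lambda,p)$ for bounded $\lambda$ and small $p$. Since $\br{\sin\pi n\nu}=0$, the second is $J$.

It remains to check that $\varphi_\pm\in\mH_\pm$. For bounded $\lambda$ and $\sigma\in\Pi_R\cup\{\pm\Re\sigma>R\}$, no argument of $\psi$ in $\Phi(\lambda,\pm d\sigma)$ lies on $(-\infty,0]$. So $\varphi_\pm$ is holomorphic on that domain. On the part where $\pm\Re\sigma\geq0$, Stirling's formula bounds $\Phi(\lambda,\pm d\sigma)$, and Cauchy's estimates bound its derivatives in $\lambda$. By~\eqref{eq:bracket}, $\varphi_\pm$ has polynomial growth there. The rest of the domain lies in $\Pi_R\cap\{\mp\Re\sigma\geq0\}$, where $\varphi_\pm=\varphi_\mp\mp J$ has polynomial growth too.
\end{proof}

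\subsection{Step 3: The factor $T(1)$ is not zero}
This step uses the non-negativity of the weights, through~\eqref{eq:bound}.

\begin{lemma}\label{lem:T}
For every model, $T(1)\neq0$ and $T^*(1)=T(1)$. If $d=1$, then $T(n)=0$ for even $n$.
\end{lemma}
\begin{proof}
We have $T(n)=\frac1{2\pi i}\oint h(\nu)\cos\pi n\nu\,d\nu$ over a large fixed circle. So $T(n)$ is holomorphic at $\e=0$, and its value there is found by setting $\e=0$ in $h$.

Let $d=1$, so that $\mS^*=\mS$. The poles $0,\pm1$ of $h$ are simple, and hence $T(n)=\br1=0$ for even $n$. At $\e=0$ we have $h=-2/(c\nu(\nu^2-1))$ and $T(1)=4/c$.

Let $d=2$, so that $u$ and $v$ are even. With $r(\nu)=1/(u(\nu)v(\nu+1))$ we have $h(\nu)=r(\nu-1)-r(-\nu-1)$ and $h^*(\nu)=r(-\nu)-r(\nu)$. Changing variables in each term gives
\[
T(1)=T^*(1)=-\frac{2}{2\pi i}\oint r(\nu)\cos\pi\nu\,d\nu .
\]
Now set $\e=0$. Then $u(\nu)=-\frac{a+b}4(\nu^2-\nu_1^2)$ and $v(\nu)=-\frac{a+b}4(\nu^2-\nu_2^2)$. Summing the four residues gives
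\[
\frac1{2\pi i}\oint\frac{\cos\pi\nu\,d\nu}{(\nu^2-\nu_1^2)((\nu+1)^2-\nu_2^2)}
=\frac{-2(\cos\pi\nu_1+\cos\pi\nu_2)}{\prod_\pm\bigl(1-(\nu_1\pm\nu_2)^2\bigr)}
=-4\prod_{\pm}\frac{\cos\frac\pi2(\nu_1\pm\nu_2)}{1-(\nu_1\pm\nu_2)^2}.
\]
The computation assumes that the poles are distinct, but both sides are entire in $(\nu_1,\nu_2)$, so the formula always holds. The entire function $\cos(\pi z/2)/(1-z^2)$ vanishes only at $\pm3,\pm5,\dots$. By~\eqref{eq:bound}, the product is not zero.
\end{proof}

\subsection{Step 4: Different phases do not interfere}
In this step a prime denotes $d/d\e$. Call the pair $(\mS,x)$ \emph{regular} if $x\neq0$ and $1+ax+cx^2\neq0$. For $x\neq0$, this says that $\Delta_{1/x}$ is not a square in $\CC(s)$. Every pair $(\mS,1)$ is regular.

\begin{lemma}\label{lem:phase}\mbox{}
\begin{enumerate}
\item[(a)] For every model and every $\xi\in\Xi$ we have $(\e\xi)'\in\CC(s)$.
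\item[(b)] Let $\mu$ be the phase of a regular pair. Then $\mu\neq0$. Let $\tilde\mu$ be $0$ or, up to sign, the phase of any pair. If $(\e\mu-\e\tilde\mu)'\in\CC(s)$, then $\mu=\tilde\mu$.
\item[(c)] If $(\mS,1)$ and $(\tilde\mS,1)$ have the same phase up to sign, then $\mS=\tilde\mS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be a holomorphic germ with $u(\nu)=z$, and put $\tau=\tanh^2\nu\e$. The definition of $u$ and~\eqref{eq:disc} give
\begin{equation}\label{eq:tau}
\tau=\frac{(s^2-4)\Delta_z}{\bigl((s^2-4)z-bs-2a\bigr)^2}\quad(d=2),\qquad\qquad \tau=\frac{(s^2-4)z^2}{\Delta_z}\quad(d=1).
\end{equation}
Either $\nu=0$, or $((\e\nu)')^2=(s^2-4)(d\tau/ds)^2/\bigl(4\tau(1-\tau)^2\bigr)$. In all cases
\begin{equation}\label{eq:deriv}
((\e\nu)')^2=\Delta_z\,r^2\qquad\text{for some }r\in\CC(s).
\end{equation}
If $z\neq0$, then $\tau$ vanishes at $s=2$ and tends to $1$ as $s\to\infty$. It is therefore not constant, and $r\neq0$.

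(a) The polynomial $\Delta_0$ is constant, so $(\e\nu_1)'\in\CC(s)$. The mirror model gives $(\e\nu_2)'\in\CC(s)$.

(b) Put $y=(\e\mu)'$ and $\tilde y=(\e\tilde\mu)'$. By~\eqref{eq:deriv}, $y^2$ and $\tilde y^2$ lie in $\CC(s)$, but $y$ does not. In particular $\mu\neq0$. If $y-\tilde y$ were a non-zero element of $\CC(s)$, then $y+\tilde y=(y^2-\tilde y^2)/(y-\tilde y)$ would lie in $\CC(s)$, and so would $y$. Hence $y=\tilde y$. Thus $\e(\mu-\tilde\mu)$ is constant, and it vanishes at $\e=0$.

(c) The polynomial $\Delta_1=(s-b)^2-4(1+a+c)$ is monic and square-free. By~\eqref{eq:deriv} it is the same for both models, so $b=\tilde b$ and $a+c=\tilde a+\tilde c$. The function $\tau$ is also the same. If $d=\tilde d=2$, then~\eqref{eq:tau} gives $a=\tilde a$. If $d=\tilde d=1$, then $a=\tilde a=0$. Finally suppose $d=2$ and $\tilde d=1$, so that $b=0$ and $a>0$. Then~\eqref{eq:tau} gives $\Delta_1=s^2-4-2a$, that is $a+2c=0$, which is impossible.
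\end{proof}

The coefficients of a jump are sums over divisors, and they are simplest at primes. The next lemma lets us use only those. An \emph{exponential polynomial} over a field $\mathbb K$ of characteristic zero is a finite sum $G(n)=\sum_\omega e_\omega(n)\,\omega^n$, with \emph{bases} $\omega\in\mathbb K\setminus\{0\}$ and $e_\omega\in\mathbb K[n]$. Call two bases \emph{equivalent} if their ratio is a root of unity. We use the Skolem--Mahler--Lech theorem~\cite{Lech53} in the following form: if the bases are pairwise inequivalent and $G$ vanishes at infinitely many positive integers, then every $e_\omega$ is zero.

\begin{lemma}\label{lem:primes}
Suppose that an exponential polynomial $G$ vanishes at all large primes. Then there is $M\geq1$ such that, for each equivalence class of bases, the part of $G$ with bases in that class vanishes at every $n\equiv1\pmod M$. In particular $G(1)=0$.
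\end{lemma}
\begin{proof}
Choose $M$ so that equivalent bases have the same $M$th power. At $n=1+Mk$, the part of $G$ belonging to the class of $\omega$ is a polynomial in $k$ times $(\omega^M)^k$. Different classes give inequivalent bases $\omega^M$. By Dirichlet's theorem $1+Mk$ is prime for infinitely many $k$, so all these polynomials are zero.
\end{proof}

\subsection{Step 5: There is no differential relation}
\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\mS_1,\dots,\mS_m$ be distinct models. We attach the index $j$ to the objects belonging to $(\mS_j,1)$. Suppose that the series $F_j(1)$ satisfy a non-trivial algebraic differential relation. By Section~\ref{sec:cont} and Proposition~\ref{prop:jump}, we may apply Proposition~\ref{prop:crit}. It gives operators $L_1,\dots,L_m$, and after renumbering $L_1\neq0$.

Let $\ell$ be an odd prime. Then $J_{j,2\ell}=2\pi i\,(\chi_j(1)+\chi_j(\ell))$. This is immediate if $d_j=2$, and if $d_j=1$ the further terms $\chi_j(2)$ and $\chi_j(2\ell)$ vanish by Lemma~\ref{lem:T}. Hence
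\[
G(n)=p^{-2n}\sum_{j=1}^mL_j\Bigl(\bigl(\chi_j(1)+\chi_j(n)\bigr)p^{2n}\Bigr)
\]
vanishes at all odd primes. Write
\[\chi_j=\chi_j^++\chi_j^-,\qquad\chi_j^\pm(n)=\tfrac12\,T_j(n)\,e^{\pi in(1\pm\mu_j)}.\]
By~\eqref{eq:bracket}, $\chi_j^\pm$ is an exponential polynomial over $\mO$ with bases $e^{\pi i(1\pm\mu_j+\xi)}$, for $\xi\in\Xi_j$. Differentiating $e(n)\,\omega^np^{2n}$ in $\sigma$ changes only the polynomial $e$. So $G$ is an exponential polynomial over the fraction field of $\mH_+$, and its bases are among these and $1$.

We claim that no base of $\chi_1^+$ is equivalent to $1$, to a base of $\chi_1^-$, or to a base of $\chi_j^\pm$ with $j\geq2$. Otherwise $\mu_1-\tilde\mu+\xi-\tilde\xi$ would be a rational constant, where $\tilde\mu\in\{0,-\mu_1,\pm\mu_2,\dots,\pm\mu_m\}$, $\xi\in\Xi_1$, and $\tilde\xi$ is $0$ or lies in some $\Xi_j$. By Lemma~\ref{lem:phase}(a) we would have $(\e\mu_1-\e\tilde\mu)'\in\CC(s)$, and so $\mu_1=\tilde\mu$ by part~(b). But $\mu_1\neq0$ by part~(b), and $\mu_1\neq\pm\mu_j$ for $j\geq2$ by part~(c). This proves the claim.

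Lemma~\ref{lem:primes} now gives $M$ such that
\[L_1\bigl(\chi_1^+(n)\,p^{2n}\bigr)=0\qquad\text{for all }n\equiv1\pmod M .\]
The exponential polynomial $k\mapsto\chi_1^+(1+Mk)$ is non-zero at $k=0$, by Lemma~\ref{lem:T}. It satisfies a linear recurrence which can be run backwards, so it is non-zero for infinitely many $k\geq0$. The corresponding functions $\chi_1^+(n)\,p^{2n}$ decay at different exponential rates as $\sigma\to i\infty$, and are therefore linearly independent over $\CC$. This is impossible, because the solutions of $L_1\neq0$ form a space of finite dimension.

Thus the series $F(1)=tS_{1,0}(t)$ of all the models are differentially independent. Finally, by~\eqref{eq:fund},
\[S(t)=\frac{1-F(1)-F^*(1)}{1-(2+a+b+c)t}.\]
Models that are neither equal nor mirror images involve disjoint sets of these independent series, so their counting series are differentially independent too. This applies to $\mA,\mB,\mC,\mD,\mE$.
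\end{proof}

\section{The other specializations}\label{sec:class}
We now prove Theorem~\ref{thm:class}. Since $S_{0,0}(t)=1$, we may assume by symmetry that $x\neq0$. Then $K(x,y)$ is a non-zero polynomial in $t$. By~\eqref{eq:fund}, $S_{x,y}(t)$ is D-algebraic if and only if
\[f=F(x)+F^*(y)\]
is. Let $\mu$ be the phase of $(\mS,x)$, and if $y\neq0$ let $\mu^*$ be the phase of $(\mS^*,y)$.

\subsection{The conditions are necessary}
Suppose that $f$ is D-algebraic. It has the jump of Proposition~\ref{prop:jump} with $\chi$ replaced by $\hat\chi=\chi+\chi^*$, where $\chi^*=0$ if $y=0$. By Proposition~\ref{prop:crit} with $m=1$, a single non-zero operator annihilates every term $J_Np^N$. The non-zero terms are linearly independent, so $J_N=0$ for all large $N$. Taking $N=d\ell$ gives $\hat\chi(1)+\hat\chi(\ell)=0$ for all large primes $\ell$, and then Lemma~\ref{lem:primes} gives $\hat\chi(1)=0$. By Lemma~\ref{lem:T}, this means that, identically in $\e$,
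\begin{equation}\label{eq:cos}
\cos\pi\mu+\cos\pi\mu^*=0\quad(y\neq0),\qquad\qquad\cos\pi\mu=0\quad(y=0).
\end{equation}
So one of $\mu\pm\mu^*$ is a constant odd integer in the first case, and $2\mu$ is a constant odd integer in the second. By Lemma~\ref{lem:phase}(b), no pair involved is regular. That is,
\[1+ax+cx^2=0,\qquad\text{and}\qquad1+by+cy^2=0\ \text{ if }y\neq0 .\]
If $d=1$, these equations give $\mu=\pm1$, and $\mu^*=\pm1$ if $y\neq0$, contrary to~\eqref{eq:cos}. Hence $d=2$, and~\eqref{eq:sinh} reads
\begin{equation}\label{eq:irreg}
\rho\,\sinh^2\mu\e=\tfrac14(s/x-b)^2(s^2-4).
\end{equation}

Suppose that $y\neq0$. By~\eqref{eq:irreg}, $\mu(0)=\pm(2/x-b)/(a+b)$. Since $2/x=-a\pm\sqrt{a^2-4c}$, Equation~\eqref{eq:nu} gives $\mu(0)=\pm1\pm\nu_2(0)$ for some signs. Likewise $\mu^*(0)=\pm1\pm\nu_1(0)$. So one of $\nu_1(0)\pm\nu_2(0)$ is an odd integer, and~\eqref{eq:bound} forces $c=0$. Then $ax=by=-1$, which is case~(ii).

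Suppose that $y=0$. Then $\sinh^2\mu\e=\frac12(\cosh2\mu\e-1)$ is a polynomial in $s$ of odd degree $|2\mu|$, with value $-1$ at $s=-2$. The right side of~\eqref{eq:irreg} has degree $4$ and vanishes at $s=-2$. So $\rho$ has odd degree, which forces $c=0$, and $\rho(-2)=(a-b)^2$ is zero. Then $ax=-1$, which is case~(iii).

\subsection{The conditions are sufficient}
If $a=b$ then $F^*=F$, so case~(iii) follows from case~(ii). Assume~(ii). We show that the two sums making up $f$ join into one bilateral sum.

Here $w_0=-a$ and $w_1=-as-b$. Running~\eqref{eq:rec} backwards gives
\[w_{-1}=w_{-2}=0,\qquad w_{-3}=-b,\qquad w_{-4}=-bs-a .\]
Hence the sequence attached to $(\mS^*,y)$ is $w^*_n=w_{-3-n}$. By~\eqref{eq:sum},
\[
f=\frac1{b(bs+a)}+\sum_{k\in\ZZ\setminus\{-1,-2\}}h(\mu+1+2k).
\]
Apply Lemma~\ref{lem:pf} to each term. For negative $k$ use it in the form $h(z)=-\br{\kappa(\nu-z)}$, which follows from $\kappa(z)+\kappa(-z)=-\e$ and $\br1=0$. We obtain
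\[
f=\frac1{b(bs+a)}+\e\br{Y(q^{\mu+1-\nu})},\qquad Y(z)=\sum_{k\geq0}\frac{zq^{2k}}{1-zq^{2k}}-\sum_{k\geq3}\frac{q^{2k}}{z-q^{2k}} .
\]
Put $\partial=z\,\partial/\partial z$. By~\eqref{eq:bracket}, $f$ is a linear combination of $1$ and finitely many values $(\partial^kY)(z_\xi)$, with coefficients algebraic over $\CC(\e,q)$. The points $z_\xi=q^{\mu+1-\xi}$ are algebraic over $\CC(q)$. They are not poles of $Y$, because $w_n\neq0$ for $n\neq-1,-2$.

Let $\theta=\sum_{n\in\ZZ}(-1)^nq^{(n-1/2)^2}z^{n-1/2}$ and $X=\partial\log\theta$, and let $E_2,E_4,E_6$ be the Eisenstein series in $q^2$. We use the following classical facts~\cite{WhWa27,Rama16}. By Jacobi's triple product, $X+Y\in\CC(z,q)$. The ring
\[\CC[X,\partial X,\partial^2X,E_2,E_4,E_6]\]
is stable under $\partial$, by the differential equation of the Weierstrass function. It is stable under $q\,\partial/\partial q$, by the heat equation $q\,\partial\theta/\partial q=\partial^2\theta$ and Ramanujan's equations for $E_2,E_4,E_6$. Finally, at a point of $q^{2\ZZ}$ the Laurent coefficients of $X$ in the variable $\log z$ lie in $\CC[E_2,E_4,E_6]$.

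Adjoin to $\CC(\e,q,E_2,E_4,E_6)$ the values of $X$, $\partial X$ and $\partial^2X$ at those $z_\xi$ that are not in $q^{2\ZZ}$, and take the algebraic closure. By the facts above, this field contains $f$ and is stable under $d/d\e$. It has finite transcendence degree over $\CC$, so $f$ is D-algebraic. This completes the proof of Theorem~\ref{thm:class}.\qed

\subsection{Model $\mB$}
Among the five unweighted models, the only D-algebraic specializations other than $(0,0)$ are those of $\mB$ at $(-1,-1)$, $(-1,0)$ and $(0,-1)$. They have a simple closed form. Put $[n]=q^{-n/2}-q^{n/2}$. At $x=-1$ we have $w_n=-[n+1][n+2]/([1][2])$. Since $[n-1][n+1]=[n]^2-[1]^2$,
\[
\frac1{w_{n-2}w_{n-1}}=[2]\left(\frac{q^{n-1}}{1-q^{n-1}}-\frac{q^{n+1}}{1-q^{n+1}}\right)-\frac{[2]^2}{[n]^2}\qquad(n\geq2).
\]
In~\eqref{eq:sum} the first part telescopes to $1$, which cancels the term $n=2$ of the second part. Hence
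\[
t\,B_{-1,0}(t)=\left(\frac1q-q\right)^2\sum_{n\geq3}\frac{(-1)^{n+1}q^n}{(1-q^n)^2}=t-t^2+t^4+\cdots .
\]
Up to a rational function of $q$, the last sum is a combination of Eisenstein series of weight two.

\section{Conclusion}
The poles of the iterated kernel expression show that the singular counting series are not D-finite. Its jump at $t=1/2$ shows that they satisfy no algebraic differential equation, alone or together. The proofs used only that the coefficients of a relation continue from $t=0$ to a meromorphic germ at $t=1/2$. So both theorems remain true when $\CC(t)$ is replaced by the field of all meromorphic functions on $\CC$.

Two questions remain. For walks with another starting point there is a sum like~\eqref{eq:hsum}, but Lemma~\ref{lem:T} would have to be proved again. Which specializations are then D-algebraic? For the 51 non-singular models with infinite group, the iterated kernel sum is not available and our results say nothing. Can a jump be computed for their counting series, at a value of $t$ where the kernel curve degenerates?

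\end{document}
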